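\documentclass[10pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[breaklinks]{hyperref}
\usepackage{cleveref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{General penny graphs with few large faces are at most 9/4-dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a penny graph on $n$ vertices in general position has at most $9n/4+O(b)$ edges, where $b$ is the number of vertices on faces other than triangles and rhombi. The constant $9/4$ is sharp. It is smaller than $37/16$, the lower bound for this problem accepted since 1997, so no deformed square grid attains that bound. We also show that the maximum density of a penny graph without $m$ collinear vertices is $3-\Theta(1/m)$.
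\end{abstract}

\section{Introduction}

If $n$ equal coins lie on a table without overlapping, how many pairs of them can touch? The centers of the coins are at distance at least $1$ from each other, and the segments of length exactly $1$ between them form a plane graph, called a \textit{penny graph}. Euler's formula bounds the number of its edges by $3n$, and Harborth~\cite{Har} found the exact answer.

\begin{Theorem}[Harborth]
The maximum number of edges in a penny graph on $n$ vertices is $\lfloor 3n-\sqrt{12n-3}\rfloor$.
\end{Theorem}

The extremal examples are pieces of the triangular lattice. Brass~\cite[Section~5.7, Problem~1]{BMP} asked what happens if the vertices are in \textit{general position}, i.e. no three are collinear. More generally, for $m\ge3$ let $c_m$ be the supremum of the density $e/n$ over all penny graphs with $n$ vertices, $e$ edges and no $m$ collinear vertices. T\'oth~\cite{Toth} proved that $c_3\le17/7$, and Sagdeev~\cite{Sag} improved this as follows.

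\begin{Theorem}[Sagdeev]
We have $c_3\le 43/18$.
\end{Theorem}

From the other side, T\'oth gave a construction with $37n/16-O(\sqrt n)$ edges, and Sagdeev suspected that $c_3$ is close or equal to $37/16$. Our main result points to a different answer. Call a face \textit{large} unless it is a bounded face with three or four sides. Here and below, all constants implied by the $O$-notation are absolute.

\begin{Theorem}\label{tmain}
A penny graph on $n$ vertices in general position, $b$ of which lie on large faces, has at most $9n/4+O(b)$ edges. On the other hand, for each $n=4k^2$ there is such a graph with $b=O(\sqrt n)$ and $9n/4-2\sqrt n$ edges.
\end{Theorem}

Since $9/4<37/16$, a comment on T\'oth's construction is needed. We did not have the text of~\cite{Toth} at hand. As we recall it, the construction is a deformed square grid with some unit diagonals. In \Cref{sgrid} we describe the natural grid with $37n/16-O(\sqrt n)$ edges, and exhibit three of its vertices that are collinear for every choice of the parameters. By \Cref{tmain}, no other grid can replace it. So, unless the construction in~\cite{Toth} is of a different kind and has linearly many vertices on large faces, the known lower bound on $c_3$ has to be lowered to $9/4$.

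Sagdeev~\cite[Section~4]{Sag} also asked how fast $c_m$ tends to $3$. We find the order of magnitude. Put
\[
\rho=2-\sqrt3,\qquad \kappa=\frac1{2\rho}=1+\frac{\sqrt3}2=1.866\ldots,
\]
and call a vertex \textit{reflex} if it has degree $5$ and lies in four triangular faces.

\begin{Theorem}\label{tm}
For all $m\ge3$, we have
\[
3-\frac{\kappa}{m}-O(m^{-3/2})\ \le\ c_m\ \le\ 3-\frac{3}{2m+2}.
\]
The lower bound is attained by graphs without reflex vertices. Conversely, a penny graph with $n$ vertices, $r$ of them reflex and no $m$ collinear, has at most $\big(3-\kappa/(m+\sqrt3)\big)n+mr$ edges.
\end{Theorem}

Every reflex vertex lies on a large face. Thus the two theorems give sharp constants, for $m=3$ and for $m\to\infty$, when large faces are sufficiently rare. We do not remove this restriction. In particular, we prove neither $c_3=9/4$ nor $c_3<37/16$, and Brass's problem remains open.

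For related extremal problems on penny graphs and matchstick graphs, see~\cite{Epp,LS} and the book~\cite{BMP}.

\vspace{2mm}

\noindent
{\bf Proof outline.} In \Cref{s2}, we list the seven possible neighborhoods of a vertex that avoids large faces, and show by two double counts that three of them are rare. In \Cref{s3}, we find a collinear triple in the second neighborhood of a vertex and deduce \Cref{tmain}. In \Cref{s4}, we cut a penny graph into pieces of the triangular lattice and prove \Cref{tm}.

\section{Structure of the first neighborhood}\label{s2}

In this section and the next one, we fix a penny graph in general position with $n$ vertices and $e$ edges, and let $b$ be the number of vertices on large faces. We start with facts that are familiar from~\cite{Toth,Sag}.

\begin{Lemma}\label{lbasic}
Triangular faces are equilateral. Bounded quadrilateral faces are rhombi with all angles strictly between $\pi/3$ and $2\pi/3$. No vertex lies in three consecutive triangles, and every degree is at most $5$.
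\end{Lemma}
\begin{proof}
All edges have length $1$. Both diagonals of a quadrilateral face are longer than $1$, since a diagonal of length $1$ would be an edge. Three consecutive triangles around a vertex give two opposite edges at it, and hence a collinear triple. Any two edges at a vertex make an angle of at least $\pi/3$, so a vertex of degree $6$ would lie in six triangles.
\end{proof}

By \Cref{lbasic}, a triangle shares an edge with at most one other triangle. We call two triangles with a common edge a \textit{diamond}, and call the remaining triangles \textit{single}. The word \textit{rhombus} always refers to a face, so a diamond is not a rhombus.

Call an edge \textit{bare} if it has a rhombus on each side. The four angles of these two rhombi at the ends of the edge sum to $2\pi$. The two angles at one end cannot sum to exactly $\pi$, as this would give a collinear triple. We direct every bare edge towards the end at which the sum exceeds $\pi$.

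\begin{Lemma}\label{ltypes}
Every vertex that lies on no large face has one of the following seven types. Here the faces are listed in cyclic order, $T$ stands for a triangle and $R$ for a rhombus, and $\sigma\pi/6$ is the sum of $\alpha-\pi/2$ over the angles $\alpha$ of rhombi at the vertex.
\[
\begin{array}{c|ccccccc}
\text{type} & V_3 & V_2 & V_2' & V_1 & V_0 & W_1 & W_0\\ \hline
\text{faces} & TTRTR & TTRRR & TRTRR & TRRRR & RRRRR & TRRR & RRRR\\
\text{incoming bare edges} & 0&0&0&0&0&2&2\\
\text{outgoing bare edges} & 0&2&1&3&5&0&2\\
\sigma & 0&-1&-1&-2&-3&1&0
\end{array}
\]
At a vertex of type $W_0$, the two incoming edges are consecutive.
\end{Lemma}
\begin{proof}
All angles at the vertex are less than $2\pi/3$, so its degree is $4$ or $5$. If the degree is $4$, there is at most one triangle, since two triangles and two rhombi cover less than $2\pi$. If the degree is $5$, the five words listed are the only cyclic words without three consecutive letters $T$.

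At a vertex of degree $5$, any three angles sum to at least $\pi$, so every bare edge is outgoing. At a vertex of type $W_1$, the two faces that do not contain a given bare edge are a triangle and a rhombus. Their angles sum to less than $\pi$, so the edge is incoming. At a vertex of type $W_0$, two non-consecutive edges split the four angles into complementary pairs, so one of these edges is incoming and the other is outgoing.

Finally, a vertex in $t$ triangles and $k$ rhombi has $\sigma\pi/6=2\pi-t\pi/3-k\pi/2$, that is $\sigma=12-2t-3k$.
\end{proof}

Let $v_3,v_2,v_2',v_1,v_0,w_1,w_0$ be the numbers of vertices of these types.

\begin{Proposition}\label{prare}
We have $v_2'+v_1+v_0=O(b)$ and $w_1=v_2+O(b)$. The number of single triangles is $O(b)$.
\end{Proposition}
\begin{proof}
Degrees are bounded, so the vertices on large faces contribute $O(b)$ to each count below. The angles of a rhombus have average $\pi/2$. Summing over all rhombi and using the last row of the table, we get
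\begin{equation}\label{e1}
w_1=v_2+v_2'+2v_1+3v_0+O(b).
\end{equation}
Every bare edge is incoming at one end and outgoing at the other, so
\begin{equation}\label{e2}
2w_1=2v_2+v_2'+3v_1+5v_0+O(b).
\end{equation}
Subtracting \eqref{e2} from twice \eqref{e1} gives $v_2'+v_1+v_0=O(b)$, and then \eqref{e1} gives $w_1=v_2+O(b)$.

Let $t$ be the number of triangles and $d$ the number of diamonds. Counting the corners of triangles, we find
\[
3t=3v_3+2v_2+w_1+O(b)=3(v_3+v_2)+O(b).
\]
Counting the ends of the edges shared by two triangles, we find $2d=v_3+v_2+O(b)$. Hence $t-2d=O(b)$.
\end{proof}

A vertex of degree $5$ contributes $1$ to the sum $4e-9n=\sum_A(2\deg A-9)$, and a vertex of degree $4$ contributes $-1$. So \Cref{prare} yields
\begin{equation}\label{e3}
4e-9n=v_3+v_2-w_1-w_0+O(b)=v_3-w_0+O(b).
\end{equation}
It remains to compare $v_3$ with $w_0$.

\section{Structure of the second neighborhood: proof of Theorem~\ref{tmain}}\label{s3}

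Let $A$ be a vertex of type $V_3$. Label its neighbors $B_1,B_2,B_3,C_1,C_2$ counterclockwise so that the triangles at $A$ are $AB_1B_2$, $AB_2B_3$ and $AC_1C_2$. Let $AB_3XC_1$ and $AB_1YC_2$ be its two rhombi, see \Cref{F1}. The next lemma is the key observation of this paper.

\begin{Lemma}\label{lkey}
Neither $B_3X$ nor $B_1Y$ is a side of a triangle.
\end{Lemma}
\begin{proof}
By reflection, it suffices to consider $B_3X$. Identify the plane with $\mathbb C$ so that $A=0$, and write
\[
B_1=e^{i(\beta-\pi/3)},\quad B_3=e^{i(\beta+\pi/3)},\quad C_1=e^{i\gamma},\quad C_2=e^{i(\gamma+\pi/3)}.
\]
The angle of the rhombus $AB_3XC_1$ at $A$ is $\gamma-\beta-\pi/3$, so $2\pi/3<\gamma-\beta<\pi$. Suppose that $B_3XZ$ is a triangle. We have $X-B_3=e^{i\gamma}$, and the rhombus lies to the left of this vector. Hence $Z-B_3=e^{i(\gamma-\pi/3)}$. Therefore
\begin{align*}
Z&=e^{i(\beta+\pi/3)}+e^{i(\gamma-\pi/3)}=2\cos\Big(\frac{\gamma-\beta}2-\frac\pi3\Big)\,e^{i(\beta+\gamma)/2},\\
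Y&=e^{i(\beta-\pi/3)}+e^{i(\gamma+\pi/3)}=2\cos\Big(\frac{\gamma-\beta}2+\frac\pi3\Big)\,e^{i(\beta+\gamma)/2}.
\end{align*}
The first cosine is positive and the second one is negative. So $Y$, $A$ and $Z$ are three distinct collinear vertices, a contradiction.
\end{proof}

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.4]
\coordinate (A) at (0,0);
\coordinate (B1) at (0.5,-0.866);
\coordinate (B2) at (1,0);
\coordinate (B3) at (0.5,0.866);
\coordinate (C1) at (-0.866,0.5);
\coordinate (C2) at (-0.866,-0.5);
\coordinate (X) at (-0.366,1.366);
\coordinate (Y) at (-0.366,-1.366);
\coordinate (Z) at (0.5,1.866);
\draw (A)--(B1)--(B2)--(B3)--(A)--(B2);
\draw (A)--(C1)--(C2)--(A);
\draw (C1)--(X)--(B3)--(Z)--(X);
\draw (C2)--(Y)--(B1);
\draw[dashed,red] (Y)--(Z);
\foreach \p in {A,B1,B2,B3,C1,C2,X,Y,Z} \fill (\p) circle (1.2pt);
\node at (-0.3,0) {$A$};
\node[right] at (B1) {$B_1$};
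\node[right] at (B2) {$B_2$};
\node[right] at (B3) {$B_3$};
\node[left] at (C1) {$C_1$};
\node[left] at (C2) {$C_2$};
\node[left] at (X) {$X$};
\node[left] at (Y) {$Y$};
\node[right] at (Z) {$Z$};
\end{tikzpicture}
\caption{$Y$, $A$ and $Z$ are collinear for every shape of the rhombi.}
\label{F1}
\end{figure}

A diamond with four vertices of degree $5$ is called a \textit{kernel} in~\cite{Sag}. By~\cite[Lemma~6]{Sag}, the ten outer neighbors of a kernel form a cycle. Then each end of its short diagonal has type $V_3$ and violates \Cref{lkey}. So kernels do not exist in general position. We will not need this consequence.

Call a vertex \textit{regular} if it has type $V_3$, $V_2$, $W_1$ or $W_0$ and lies in no single triangle. Call it \textit{deep} if all vertices within graph distance $2$ from it are regular. By \Cref{prare} and the bound on degrees, all but $O(b)$ vertices are deep.

\begin{Proposition}\label{pw0}
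If $A$ is a deep vertex of type $V_3$, then $X$ and $Y$ have type $W_0$. At each of them, one side of the rhombus shared with $A$ is incoming and the other is outgoing.
\end{Proposition}
\begin{proof}
By symmetry, we only consider $X$.

First look at $B_3$. By \Cref{lkey}, the edge $B_3X$ is bare, so $B_3$ does not have type $V_3$. It lies in the triangle $AB_2B_3$, so it does not have type $W_0$. The only triangle that shares an edge with $AB_2B_3$ is $AB_1B_2$, which does not contain $B_3$. So $B_3$ does not have type $V_2$ either. Hence $B_3$ has type $W_1$, and the edge is directed from $X$ to $B_3$.

Now look at $C_1$. The triangle $AC_1C_2$ is not single, and its sides $AC_1$ and $AC_2$ border rhombi. So it forms a diamond with a triangle on $C_1C_2$, and $C_1$ has type $V_3$ or $V_2$. In the former case, apply \Cref{lkey} to $C_1$ and its rhombus $C_1AB_3X$. Since $A$ belongs to the diamond at $C_1$, the lemma says that $AB_3$ is not a side of a triangle, which is false. Hence $C_1$ has type $V_2$. Then the edge $C_1X$ is bare and is directed from $C_1$ to $X$.

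Thus $X$ has both an incoming and an outgoing edge. By \Cref{ltypes}, it has type $W_0$.
\end{proof}

By the last claim of \Cref{ltypes}, a vertex of type $W_0$ has exactly two angles between an incoming and an outgoing edge. \Cref{pw0} assigns two such angles to every deep vertex $A$ of type $V_3$. Each of these angles determines $A$ as the opposite vertex of its rhombus. Hence $v_3\le w_0+O(b)$, and \eqref{e3} gives $e\le 9n/4+O(b)$. This proves the upper bound in \Cref{tmain}.

\subsection{Deformed grids}\label{sgrid}

Fix $0<\varphi<\pi/3$. Take unit complex numbers $u_1,u_2,\dots$ with arguments in $[0,\varphi]$ and $v_1,v_2,\dots$ with arguments in $[\varphi+\pi/3,\,2\pi/3]$. (In this subsection, the letters $v_j$ no longer count vertices.) Consider the $n=4k^2$ points
\[
z_{p,q}=u_1+\dots+u_p+v_1+\dots+v_q,\qquad 0\le p,q\le 2k-1.
\]
Up to sign, the difference of two of them is $U$, $V$ or $U\pm V$, where $U$ is a non-empty sum of some $u_j$ and $V$ is a non-empty sum of some $v_j$. We have $|U|,|V|\ge1$, with equality only for a sum of one term. The angle between $U$ and $V$ lies in $[\pi/3,2\pi/3]$, so
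\[
|U\pm V|^2\ge|U|^2+|V|^2-|U||V|\ge|U||V|\ge1.
\]
Thus we get a penny graph. Its edges are the $4k(2k-1)$ edges of the grid and one diagonal in every cell with an angle of $\pi/3$. Only the outer face is large, so $b=O(\sqrt n)$.

\begin{Proposition}\label{pgrid}
Let $u_j=1$ and $v_j=e^{2\pi i/3}$ for odd $j$, and let the arguments of the remaining vectors be generic. Then the points are in general position, and the graph has $9n/4-2\sqrt n$ edges.
\end{Proposition}
\begin{proof}
The diamonds are the $k^2$ cells spanned by two vectors with odd indices. So there are $9k^2-4k$ edges, and the diamonds partition the vertices. Three vertices of one diamond are not collinear. For any other three vertices, some vector with an even index occurs in exactly one or exactly two of the corresponding sums. Rotating this vector moves one of the three points along a circle relative to the other two. Hence, with the other vectors fixed, at most two of its positions make the triple collinear. So almost every choice avoids all collinear triples.
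\end{proof}

This completes the proof of \Cref{tmain}. The example is a simpler form of the grid idea that we attribute to T\'oth, and we claim no novelty for it.

To reach the density $37/16$, one would also set $u_j=e^{i\varphi}$ and $v_j=e^{i(\varphi+\pi/3)}$ for all $j\equiv2\pmod4$. This turns one more cell out of every sixteen into a diamond and gives $37n/16-O(\sqrt n)$ edges. However, now
\[
z_{2,1}-z_{0,0}=e^{i\pi/3}+e^{i\varphi}\qquad\text{and}\qquad z_{3,2}-z_{2,1}=1+e^{i(\varphi+\pi/3)}.
\]
Both numbers have argument $\varphi/2+\pi/6$. So $z_{0,0}$, $z_{2,1}$ and $z_{3,2}$ are collinear, whatever $\varphi$ and the remaining vectors are.

\section{Structure of the grains: proof of Theorem~\ref{tm}}\label{s4}

We now consider a penny graph with $n$ vertices, $e$ edges and no $m$ collinear vertices. Splitting such a graph into lattice pieces is a known device, see~\cite{LS}. The cost of the boundaries between these pieces was studied asymptotically by Friedrich, Kreutz and Schmidt~\cite{FKS}, and \Cref{lperim} below is an elementary estimate in the same spirit.

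\subsection{Upper bounds}

Let $n_6$ be the number of vertices of degree $6$, and put $n'=n-n_6$. Clearly,
\begin{equation}\label{e4}
e\le 3n-n'/2.
\end{equation}
A vertex of degree $6$ lies in six triangles. Call a triangle \textit{inner} if it has a vertex of degree $6$. If $t$ is the number of inner triangles, then $t\ge2n_6$. A \textit{grain} is a maximal union of inner triangles connected through common edges. Each grain is a piece of a triangular lattice. Let $p$ be the total perimeter of the grains, i.e. the number of edges that lie in exactly one inner triangle.

\begin{Lemma}\label{lperim}
We have $p\le n'$.
\end{Lemma}
\begin{proof}
No boundary edge of a grain has an end of degree $6$. Let $A$ be a vertex of degree at most $5$. An inner triangle at $A$ contains an edge from $A$ to a vertex of degree $6$, and both triangles on this edge are inner. So every maximal fan of inner triangles around $A$ has at least two triangles and three edges. Hence there is at most one such fan, and $A$ is an end of at most two boundary edges.
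\end{proof}

Define a \textit{strip} to be a maximal sequence of triangles of a grain that lie between two consecutive parallel lattice lines, with consecutive triangles sharing an edge. Every strip ends at two boundary edges, and every boundary edge ends two strips. So there are $p$ strips. A strip has at most $m-2$ edges on each of its two lines, and hence at most $2(m-2)$ triangles. Every inner triangle lies in three strips. Therefore
\[
6n_6\le3t\le2(m-2)p\le2(m-2)n'.
\]
This gives $n'\ge3n/(m+1)$, and \eqref{e4} yields $c_m\le3-3/(2m+2)$.

For convex grains one can do better. We normalize area so that a unit triangle has area $1/2$.

\begin{Lemma}\label{lhex}
Let $Q$ be a convex polygon of perimeter $\ell$ whose sides have the three lattice directions. If all its chords in these directions have length at most $s$, then its area is at most $\rho s\ell$.
\end{Lemma}
\begin{proof}
Replace $Q$ by $(Q-Q)/2$. This preserves the perimeter and the length of the longest chord in every direction. By the Brunn--Minkowski inequality, it does not decrease the area. So we may assume that $Q$ is a centrally symmetric hexagon with sides $x\ge y\ge z\ge0$. Its longest chord parallel to the side $x$ has length $x+z\le s$, and the ratio of its area to its perimeter is
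\[
f(x,y,z)=\frac{xy+yz+zx}{2(x+y+z)}.
\]
The function $f$ is non-decreasing in each variable. Hence
\[
f(x,y,z)\le f(s-z,s-z,z)=\frac{s^2-z^2}{2(2s-z)}\le\rho s.
\]
The last inequality holds because $\rho^2=4\rho-1$, and thus $2\rho s(2s-z)-(s^2-z^2)=(z-\rho s)^2$.
\end{proof}

An angle of a grain can exceed $\pi$ only at a reflex vertex, where it equals $4\pi/3$. As long as such an angle remains, cut along its bisector until the cut meets the boundary or an earlier cut. Each cut follows edges of the graph, so its length is at most $m-2$. After at most $r$ cuts, we get convex lattice polygons of total perimeter at most $n'+2(m-2)r$.

In each of these polygons, a longest chord of any given lattice direction can be chosen on a lattice line. It consists of edges of the graph, so its length is at most $m-2$. By \Cref{lhex},
\[
n_6\le t/2\le\rho(m-2)\big(n'+2(m-2)r\big).
\]
Since $1+\rho(m-2)=\rho(m+\sqrt3)$, we obtain
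\[
n'\ge\frac{n}{\rho(m+\sqrt3)}-2mr.
\]
Together with \eqref{e4}, this proves the last claim of \Cref{tm}.

\subsection{Lower bound}

We may assume that $m$ is large. Let $\omega=e^{i\pi/3}$, $c=\lfloor\rho(m-2)\rfloor$ and $a=m-2-c$, so that $c\le a$. Our grain is the lattice hexagon
\[
Q=\{x+y\omega+z\omega^2:\ x,y,z\in\mathbb Z,\ 0\le x,y\le a,\ 0\le z\le c\}.
\]
It has $N=a^2+2ac+2a+c+1$ points and $3N-2(2a+c)-3$ edges. A line of a lattice direction contains at most $a+c+1=m-1$ of its points. Consecutive lattice points on any other line are at least two rows apart in one of the three families of rows, and $Q$ has width at most $2a$ rows in each family. So such a line contains at most $a+1\le m-1$ points of $Q$.

For a unit complex number $\delta$, put
\[
T_1=a-c\omega^2+\delta,\qquad T_2=a\omega+c\omega^2+\omega^2\delta.
\]
Take the $M^2$ grains $Q+jT_1+kT_2$ with $0\le j,k<M=\lfloor\sqrt{m-1}\rfloor$. Two grains that differ by $T_1$, $T_2$ or $T_1+T_2$ have two facing sides. These sides are translates of each other by the unit vector $\delta$, $\omega^2\delta$ or $\omega\delta$, which gives $a+1$, $a+1$ or $c+1$ unit distances, respectively.

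First let $\delta=e^{-i\pi/6}$, so that these unit vectors are normal to the sides. Move every side of every grain outwards by $1/2$. The enlarged hexagons are part of a tiling of the plane. Each of them contains the discs of diameter $1$ centered at the points of its grain, and these discs touch its boundary only at interior points of its sides. So all distances between different grains, other than those listed above, exceed $1$. This remains true if we rotate $\delta$ slightly, and the listed distances remain equal to $1$. Thus we get a penny graph. Every vertex lies in six or in at most three triangles, so none is reflex.

As $\delta$ rotates, every grain moves along a circle relative to every other grain. So for generic $\delta$, a line through two points of one grain contains no point of another grain. Any other line contains at most $M^2\le m-1$ vertices. Hence no $m$ vertices are collinear.

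Apart from $O(Mm)$ edges missing along the boundary, there are $3N-(2a+c)$ edges per grain. Therefore
\[
\frac en\ \ge\ 3-\frac{2a+c}{a^2+2ac}-O\Big(\frac1{Mm}\Big)\ =\ 3-\frac\kappa m-O(m^{-3/2}).
\]
This completes the proof of \Cref{tm}.

\section{Concluding remarks}

\noindent
\textbf{Limitations of the method}. \Cref{lkey} needs both rhombi at a vertex of type $V_3$. It says nothing if one of them is replaced by a pentagon, and graphs with linearly many pentagons are the main case that we could not handle. We conjecture that they do not help, i.e. that $c_3=9/4$. By \Cref{tmain}, any graph with at least $(9/4+\varepsilon)n$ edges has $\Omega(\varepsilon n)$ vertices on large faces.

\vspace{1.5mm}

\noindent
\textbf{Non-convex grains}. We also conjecture that $m(3-c_m)\to1+\sqrt3/2$. By \Cref{lperim}, this would follow if \Cref{lhex} held for all lattice polygons, not necessarily convex or simply connected, that meet every line of the three lattice directions in a set of total length at most $s$.

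\end{document}
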